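\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tow}{tow}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[Thompson's group $F$ and property $A$]
{Thompson's group $F$ admits no elementary bound for property $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20F65; Secondary 20F69, 51F30}
\keywords{Thompson's group, asymptotic dimension growth, Yu's property $A$}

\begin{document}
\begin{abstract}
We prove that if Thompson's group $F$ has Yu's property $A$, then the supports of the
functions witnessing it cannot be bounded by any fixed tower of exponentials. It follows
that $F$ has almost exponential asymptotic dimension growth under every elementary control.
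\end{abstract}
\maketitle

Let $G$ be a finitely generated group with a right-invariant word metric $d$ and closed
balls $B(x,S)$. For $\ve>0$, we let $S_G(\ve)$ be the least radius $S$ for which some map
$\zeta\colon G\to\ell_1(G)$ satisfies
\begin{enumerate}
\item every $\zeta_x$ is a probability measure,
\item $\supp\zeta_x\subset B(x,S)$ for every $x$,
\item $\|\zeta_x-\zeta_y\|\le\ve$ whenever $d(x,y)\le1$,
\end{enumerate}
and put $S_G(\ve)=\infty$ if there is no such radius. Thus $G$ has Yu's property $A$
(\cite{yu}) precisely when $S_G$ is finite everywhere. This function is essentially the
$A$-profile of \cite{nowak}.
A cover $\cU$ of $G$ is a $(\lambda,S)$-cover if its members have diameter at most $S$ and
each set of diameter at most $\lambda$ lies in one of them. Its multiplicity $m(\cU)$ is the
largest number of members with a common point. Asymptotic dimension growth is the growth in
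$\lambda$ of the least possible multiplicity when $S$ is unrestricted. Requiring
$S\le D(\lambda)$ gives the growth with control $D$. We call $D$ elementary if it is bounded
by a fixed iterate of the exponential function. Finally, set $\tow(0)=1$ and
$\tow(k+1)=2^{\tow(k)}$. Our result is the following.

\begin{theorem}\label{thm}
Let $G$ be a finitely generated group containing Thompson's group $F$.
Then $S_G(2^{-5^k})\geq\tow(k)$ for all sufficiently large $k$.
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be as above and let $D$ be elementary, or more generally let
$D(\lambda)\le\tow(o(\log\log\lambda))$. Then the $(\lambda,D(\lambda))$-covers of $G$ have
multiplicity at least $\exp(\lambda^{1-o(1)})$ as $\lambda\to\infty$.
\end{corollary}

Ozawa (\cite{ozawa}) showed that subexponential asymptotic dimension growth implies
property $A$, and noted that the growth of $F$ was unknown. Whether $F$ has property $A$
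has remained open after the recent proof that $F$ is nonamenable (\cite{openai}).
We fall short of settling this problem (see Remark~\ref{rem}). What we obtain is the
counterpart for property $A$ of Moore's theorem (\cite{moore}) that F{\o}lner sets of $F$
would have to grow like a tower.
The closest earlier result is due to Dranishnikov and Sapir, who prove in the final version
of \cite{ds} that the dimension growth of $F$ is exponential for a certain exponential
control. Corollary~\ref{cor} allows any finite number of exponentials, at the price of the
term $o(1)$. Profiles given by towers of fixed height were found by Nowak (\cite{nowak}) for
iterated wreath products.

The device of storing a preferred path of a large tree in a binary search tree is borrowed
from the tango trees of \cite{dhip}. Descending one level by taking logarithms of gaps is
in the spirit of Moore's proof and of the Erd\H{o}s--Hajnal stepping-up lemma (\cite{grs}).

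\medskip
We name elements of $F$ by binary trees (see \cite{cfp}). These are finite, rooted, planar,
and possibly empty. We write $s\wedge t$ for the tree whose root has subtrees $s$ and $t$,
and regard the empty tree as a unit for $\wedge$. A forest is a finite sequence of trees,
in which empty ones are ignored. A \emph{move} replaces two adjacent trees $s,t$ by
$s\wedge t$, or conversely. We denote by $\Phi^*$ the mirror image of a forest $\Phi$, and by
$\Phi[\Lambda]$ the forest obtained by replacing each leaf $y$ with a tree $\Lambda(y)$.
Neither operation increases the number of moves needed to pass from one forest to another.

Having fixed a nonempty tree $t_0$, we identify each tree $t$ having as many leaves as $t_0$
with the element of $F$ that carries the dyadic subdivision of $t_0$ onto that of $t$.
Distinct trees give distinct elements. If $t$ and $t'$ are joined by $D$ moves, one can
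arrange that all splittings come first, and so $t't^{-1}$ is represented by a pair of trees
with at most $D$ carets each. Word length in $F$ is at most a constant times the number of
carets (\cite{bcs}). Hence $d(t,t')\le CD$ in $G$, where $C$ depends only on the metric
group $G$ and the embedding of $F$.

We will map into $F$ a finite set $\Omega$ on which certain permutations, called switches,
displace the image only slightly. Then we show that a measure on $\Omega$ which is almost
invariant under switches must have an enormous image. Fix $k\geq2$ and put
\[
b_j=2^{4^{j+1}}\quad\mbox{and}\quad\Sigma_j=\IZ/b_0\times\cdots\times\IZ/b_j .
\]
Residues modulo $b$ are represented by $0,\ldots,b-1$, and $\Sigma_j$ is ordered
lexicographically with the \emph{last} coordinate the most significant.
For $j=0,\ldots,k$, we define a finite linearly ordered set $L_j$, each point of which has an
\emph{index} in $\{0,\ldots,k\}$, and a nonempty set of words
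$\Omega_j\subset\Sigma_j^{L_j}$. Every word of $\Omega_j$ will have $k+1$ \emph{exposed}
points, one of each index, and the following will hold.
\begin{itemize}
\item[(E)] If the letter at an exposed point is changed, the word stays in $\Omega_j$ and
that point stays exposed.
\end{itemize}
We say that $a$ exposes $y$ if $a\in\Omega_j$ and $y$ is an exposed point of $a$.

Let $L_0=\{0,\ldots,k\}$, ordered as $\ldots,4,2,0,1,3,5,\ldots$, each point being its own
index. All words belong to $\Omega_0$ and all points are exposed.

Suppose that level $j$ has been defined. Let $L_{j+1}$ be the set of pairs $v=(y,u)$, where
$y\in L_j$ and $u$ assigns a letter of $\Sigma_j$ to each point before $y$. We call $y$ the
height of $v$ and give $v$ the index of $y$. These pairs are the vertices of a rooted
$|\Sigma_j|$-ary tree, whose branches are the words in $\Sigma_j^{L_j}$. For
$\sigma\in\Sigma_j$, let $L(v,\sigma)$ be the set of vertices $(y',u')$ such that $y'>y$ and
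$u'$ extends $u\sigma$. We give $L_{j+1}$ the post-order: the sets $L(v,\sigma)$ are
intervals, they follow one another in the order of $\sigma$, and $v$ comes immediately after
them.

A word $\alpha\in\Sigma_{j+1}^{L_{j+1}}$ assigns to each vertex $v$ a \emph{preference}
$\bar\alpha(v)\in\Sigma_j$, namely $\alpha(v)$ with its last coordinate dropped. Let
$\partial\alpha$ be the branch that follows the preferences from the root. Let
$\alpha[v,\sigma]$ be the branch that passes through $v$, takes the letter $\sigma$ there,
and follows the preferences afterwards. Call $v=(y,u)$ \emph{live} if some word extending $u$
exposes $y$. We define $\Omega_{j+1}$ to be the set of those $\alpha$ for which
$\partial\alpha\in\Omega_j$ and
\[
\alpha[v,\sigma]\mbox{ exposes }y\quad
\mbox{for every live $v=(y,u)$ and every $\sigma\neq\bar\alpha(v)$}.
\]
The exposed points of $\alpha$ are the vertices of the branch $\partial\alpha$ whose heights
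are exposed in $\partial\alpha$.

By (E) at level $j$, if $v=(y,u)$ is live, then each $u\sigma$ extends to a word exposing
$y$. So an element of $\Omega_{j+1}$ is obtained by choosing $\partial\alpha$ and then
choosing preferred branches in the side subtrees, from the root down.
To verify (E), let $v=(y,u)$ be exposed in $\alpha$. Then $\alpha[v,\sigma]$ exposes $y$ for
\emph{every} $\sigma$, and none of these branches depends on $\alpha(v)$. Nor does any other
branch occurring in the displayed condition, since $v$ lies on $\partial\alpha$.
This gives (E) at level $j+1$.

The post-order reverses the order along a branch. So, by our choice of $L_0$, the exposed
point of index $j$ in a word of $\Omega_j$ precedes those of smaller index. We call it the
\emph{mark} of the word. If $v$ is an exposed point of $\alpha\in\Omega_j$ of index less than
$j$, then the mark of $\alpha$ lies in $L(v,\bar\alpha(v))$.

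Put $\Omega=\Omega_k$, and write $\omega_j=\partial^{k-j}\omega\in\Omega_j$ for
$\omega\in\Omega$. We denote the letter of $\omega$ at its exposed point of index $i$ by
$(e^i_0(\omega),\ldots,e^i_k(\omega))$. The corresponding letter of $\omega_j$ consists of
the first $j+1$ of these coordinates. Adding $\gamma\in\Sigma_k$ to this letter of $\omega$
is called the \emph{switch} of index $i$ by $\gamma$. By (E), the switches of a given index
form an action of $\Sigma_k$ on $\Omega$. They fix the exposed point of that index in every
$\omega_j$, as well as the letters before it, because the exposed point of $\omega_{j+1}$
records these data for $\omega_j$.

\begin{lemma}\label{lem:trees}
There is a map $T$ from $\Omega$ to the trees with leaf set $L_k$ such that $T(\omega)$ and
$T(g\omega)$ are joined by $O(4^k)$ moves for every switch $g$. Moreover, $T(\omega)$
determines the mark of $\omega$, provided that the mark is not the first point of $L_k$.
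\end{lemma}

\begin{proof}
To each $a\in\Omega_j$ and each exposed point $y$ of $a$ we attach a forest
\[
\Phi(a,y)=\bigl(T^-(a,y),\,y,\,T^+(a,y)\bigr)
\]
with leaf set $L_j$, such that $T^-(a,y)$ depends only on $y$ and the letters before $y$, and
$T^+(a,y)$ does not depend on the letter $a(y)$. Let $D_j$ be the largest number of moves
needed to pass between two forests attached to the same word. For $j=0$ we take any trees
independent of $a$. Then $D_0\le2k$.

Suppose level $j$ is done and let $\alpha\in\Omega_{j+1}$. Let $W$ be the complete binary
tree with leaf set $\Sigma_j$. Its depth is $\ell_j=\log_2|\Sigma_j|\le6\cdot4^j$.
Starting from the deepest vertices $v=(y,u)$, we define trees $P(v,\sigma)$, $\Lambda(v)$,
and $R(v)$ as follows. If $a=\alpha[v,\sigma]$ exposes $y$, put
\[
P(v,\sigma)=T^+(a,y)[\Lambda]\wedge T^+(a,y)^*[R].
\]
Here and below, a leaf $y'$ is replaced with $\Lambda$ or $R$ of the vertex of the branch $a$
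at height $y'$. If $a$ does not expose $y$, let $P(v,\sigma)$ be a fixed tree with leaf set
$L(v,\sigma)$, independent of $\alpha$. Let $\Lambda(v)$ be obtained from $W$ by replacing
each $\sigma<\bar\alpha(v)$ with $P(v,\sigma)$ and the other leaves with the empty tree.
Let $R(v)$ be $R'\wedge v$, where $R'$ is obtained in the same way from the letters
$\sigma>\bar\alpha(v)$. By induction, $P(v,\sigma)$ has leaf set $L(v,\sigma)$, in the correct
order, and it depends only on the restriction of $\alpha$ to that set.

Now let $v=(y,u)$ be exposed in $\alpha$ and let $a=\partial\alpha$. We set
\[
T^-(\alpha,v)=T^-(a,y)[\Lambda]\wedge W[P(v,\cdot)]
\quad\mbox{and}\quad
T^+(\alpha,v)=T^-(a,y)^*[R].
\]
The tree $T^-(a,y)$ and the preferences at the ancestors of $v$ are determined by $v$.
Hence $T^-(\alpha,v)$ depends only on $v$ and the letters before $v$, and $T^+(\alpha,v)$ does
not depend on $\alpha(v)$.

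Starting from $\Phi(\alpha,v)$, split $T^-(\alpha,v)$ at its root, split $W$ along the path to
the leaf $\bar\alpha(v)$, and merge the pieces on either side of that leaf. Then split
$P(v,\bar\alpha(v))$ at its root and merge $R'$ with $v$. After at most $2\ell_j+3$ moves we
reach the forest $\Phi(a,y)[\Lambda]$ followed by $\Phi(a,y)^*[R]$. The substitutions
$\Lambda$ and $R$ along the branch $a$ do not depend on which exposed point was chosen.
Therefore
\[
D_{j+1}\le2D_j+4\ell_j+6,
\]
and so $D_k=O(4^k)$.

Finally, let $T(\omega)=T^-(\omega,x)\wedge(x\wedge T^+(\omega,x))$, where $x$ is the mark of
$\omega$. Unless $x$ is the first point of $L_k$, it is the first leaf of the right subtree.
A switch $g$ does not change the forest attached to the point where it acts. So $T(\omega)$
and $T(g\omega)$ are joined by at most $2D_k+4$ moves.
\end{proof}

We next describe what the switches leave unchanged. Let $J$ be an initial segment of $L_j$.
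We say that $\omega,\omega'\in\Omega$ \emph{agree on} $J$ if $\omega_j$ and $\omega'_j$
coincide on $J$ and, in case $j<k$, the words $\omega$ and $\omega'$ agree on
$J'\subset L_{j+1}$. Here $J'$ is the initial segment formed by the sets $L(v,\sigma)$, where
$v$ is a vertex of the branch $\omega_j$ of height $y\in J$ and $\sigma<\omega_j(y)$.
Downward induction on $j$ gives two facts. First, agreement on $J$ implies agreement on every
smaller initial segment. Second, if $g$ is a switch of index $i$, then $\omega$ and $g\omega$
agree on the set of all points before the exposed point of index $i$ of $\omega_j$.

We write $\omega\sim_j\omega'$ if $\omega_j$ and $\omega'_j$ have the same mark $x$ and
$\omega,\omega'$ agree on $\{y:y\le x\}$. In this case $e^j_j(\omega)=e^j_j(\omega')$.
Let $M_j$ be the set of switches of index at most $j$ by elements $\gamma$ with $\gamma_j=1$
and $\gamma_{j+1}=\cdots=\gamma_k=0$.

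\begin{lemma}\label{lem:past}
Let $0\le i<j<k$ and let $g\in M_{j-1}$ have index $i$. Let $\rho$ and $\tau$ be the switches
of index $i$ and $j$, respectively, which add $1$ to coordinate $j$ only.
\begin{enumerate}
\item[(a)] One has $\rho\omega\sim_j\omega$.
\item[(b)] Suppose that $\omega'\sim_j\omega$ or $\omega'=\tau^r\omega$ for some $r\in\IZ$.
Then $e^i_{j-1}(\omega')=e^i_{j-1}(\omega)$. If this is nonzero, then
$g^{-1}\omega'\sim_jg^{-1}\omega$.
\item[(c)] If $\omega'\sim_j\omega$ and $e^j_j(\omega)\geq r\geq1$, then
$\tau^{-r}\omega'\sim_{j+1}\tau^{-r}\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation valid at every level $l\geq1$. Suppose that $\omega_l$ and
$\omega'_l$ have a common exposed vertex $v$ of index less than $l$, with the same preference
$\sigma$, and that $\omega,\omega'$ agree on the set $J$ of vertices before $L(v,\sigma)$.
If a switch $f$ at $v$ changes the preference to $\sigma'<\sigma$, then
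$f\omega\sim_lf\omega'$. Indeed, all four words agree on $J$, and $J$ contains
$L(v,\sigma')$. So $(f\omega)_l$ and $(f\omega')_l$ have the same preferred branch. Hence they
have the same mark, and it lies in $L(v,\sigma')\subset J$.

The branch $\omega_{j-1}=\partial\omega_j$ is determined by any one exposed vertex of
$\omega_j$ together with the preferences at that vertex and at its descendants, which precede
it. It is therefore unchanged by $\rho$, by $\tau$, and by passing to a $\sim_j$-equivalent
word. So are the exposed vertices of $\omega_j$, their preferences, and $e^i_{j-1}$.

Now (a) holds because the mark of $\omega_j$ precedes the vertex at which $\rho$ acts.
In (b), the words $\omega$ and $\omega'$ agree before the mark of $\omega_j$, and $g^{-1}$
lowers the preference at the exposed vertex of index $i$. So the observation applies with
$l=j$. For (c), let $x$ be the mark of $\omega_j$. We apply the observation with $l=j+1$, the
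exposed vertex $v$ of height $x$, and $\sigma=\omega_j(x)$. The set of vertices before
$L(v,\sigma)$ is exactly $\{y:y\le x\}'$.
\end{proof}

Let the switches act on $G\times\Omega$ through the second factor. Suppose $\mu$ is a finitely
supported probability measure on $G\times\Omega$ whose second marginal is uniform and which
satisfies
\begin{equation}\label{inv}
|\mu(gE)-\mu(E)|\le1/b_{k-1}\quad\mbox{for every set $E$ and every switch $g$}.
\end{equation}
Under $\mu$, each $e^i_j$ is uniformly distributed. A set or a function is said to be
\emph{$j$-measurable} if it depends only on $p\in G$ and the $\sim_j$-class of
$\omega\in\Omega$. For $1\le j\le k$, a \emph{rank of level $j$} is a $j$-measurable function
$s\colon G\times\Omega\to\{0,1,2,\ldots\}$ such that
\[
\mu\{z:s(g^{-1}z)\le s(z)\}\le5/b_{j-1}\quad\mbox{for every $g\in M_{j-1}$}.
\]
Since $b_{j-1}\geq16$, a rank cannot vanish identically.

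\begin{lemma}\label{lem:log}
Let $1\le j<k$. If there is a rank of level $j+1$ bounded by $N$, then there is a rank of
level $j$ bounded by $\log_2N$.
\end{lemma}

\begin{proof}
Put $b=b_{j-1}$ and $n=b^2$. Then $b_j=b^4$, and the error in \eqref{inv} is at most $b^{-4}$.
Let $h$ be the given rank, let $\tau$ be as in Lemma~\ref{lem:past}, and set
\[
X(z)=\bigl\lfloor\log_2\max\{h(\tau^{-1}z)-h(z),1\}\bigr\rfloor .
\]
On each atom $A$ of the $j$-measurable partition, let $s$ be the least integer $q\geq0$ such
that $\mu(A\cap\{X>q\})\le\mu(A)/b$. Then $s$ is $j$-measurable, $s\le\log_2N$, and
\begin{equation}\label{quant}
\mu\{X>s\}\le1/b,\qquad \mu(E\cap\{X\geq s\})\geq\mu(E)/b
\end{equation}
for every $j$-measurable set $E$.

Fix $g\in M_{j-1}$, of index $i$, and put $\theta(z)=s(g^{-1}z)$. We have to bound
$\mu\{s\geq\theta\}$. By Lemma~\ref{lem:past}(b), the set $Y=\{e^i_{j-1}\neq0\}$ is
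$j$-measurable and $\tau$-invariant, and so is the restriction of $\theta$ to $Y$.
Call $r\geq0$ a \emph{success} for $z$ if $X(\tau^{-r}z)\geq\theta(z)$. We divide
$Y\cap\{e^j_j>n\}$ into the set $E_1$ where at most one $r\in\{1,\ldots,n\}$ is a success and
the set $E_2$ where at least two are. Both sets are $j$-measurable by
Lemma~\ref{lem:past}(c). The complement of $E_1\cup E_2$ has measure at most
$1/b+(n+1)b^{-4}$.

Let $K$ be the set of those $z\in Y$ for which $0$ is a success and at most one
$r\in\{1,\ldots,n\}$ is. For any $z$, at most two of the points
$z,\tau^{-1}z,\ldots,\tau^{-n}z$ lie in $K$, since the first of three would have two further
successes. Thus $\sum_{r=0}^n\mu(\tau^rK)\le2$. Each $\tau^r$ is a single switch, so
$\mu(K)\le2/n+b^{-4}$ by \eqref{inv}. Applying \eqref{quant} to $E=E_1\cap\{s\geq\theta\}$, we
obtain
\[
\mu(E_1\cap\{s\geq\theta\})\le b\mu(K)\le2/b+b^{-3}.
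\]

It remains to bound $\mu(E_2)$. Let $\rho$ be as in Lemma~\ref{lem:past}. It commutes with
$g$, as they have the same index. Put
\[
z'=(\rho g)^{-1}\tau^{-n-1}z\quad\mbox{and}\quad z''=\rho g^{-1}z,
\]
and consider the sequence
\[
\tau^{-1}z',\quad z',\quad\tau^{-n-1}z,\quad\tau^{-n}z,\quad\ldots,\quad\tau^{-1}z,\quad z,
\quad z''.
\]
Each of its $n+4$ steps applies one of $\tau$, $\rho g$, $\rho g^{-1}$, all of which belong to
$M_j$. Each step ends at a point obtained from $z$ by at most two switches. Therefore $h$
decreases strictly along the sequence, except for $z$ in a set of measure at most
$(n+4)(5+2)b^{-4}$. We discard this set. We also discard the set where $e^j_j(z'')=0$, which
has measure $b^{-4}$.

For the remaining $z\in E_2$, the two successes give two steps in which $h$ drops by at least
$2^{\theta(z)}$. Hence
\[
h(\tau^{-1}z')-h(z'')\geq2^{\theta(z)+1}.
\]
By Lemma~\ref{lem:past}(a) and (b), the points $z'$, $g^{-1}z$, and $z''$ lie in the same
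$j$-measurable atom. So $s(z'')=\theta(z)$, and $h(\tau^{-1}z')=h(\tau^{-1}z'')$ by
Lemma~\ref{lem:past}(c). It follows that $X(z'')>s(z'')$. By \eqref{inv} and \eqref{quant},
this happens on a set of measure at most $1/b+b^{-4}$. Altogether
\[
\mu(E_2)\le1/b+(7n+30)b^{-4}.
\]
Adding the three estimates and using $b\geq16$, we find
\[
\mu\{s\geq\theta\}\le\frac4b+\frac{8b^2+b+31}{b^4}\le\frac5b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $k$ be large, and suppose that $\zeta$ satisfies (1)--(3) with radius $S$ and
$\ve=2^{-5^{k-3}}$. We regard the trees $T(\omega)$ of Lemma~\ref{lem:trees} as elements of
$F\subset G$ and define
\[
\mu(p,\omega)=|\Omega|^{-1}\zeta_{T(\omega)}(p).
\]
The second marginal of $\mu$ is uniform. For every switch $g$, one has
\[
\|\zeta_{T(\omega)}-\zeta_{T(g\omega)}\|\le O(4^k)\,\ve\le2^{-4^k}=1/b_{k-1},
\]
which implies \eqref{inv}.

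Let $N$ be the cardinality of a ball of radius $S$. For $p\in G$, let $Z(p)$ be the set of
marks of those $\omega$ for which $\mu(p,\omega)>0$. For such $\omega$ one has
$T(\omega)\in B(p,S)$, so $|Z(p)|\le N+1$ by Lemma~\ref{lem:trees}. Let $s(p,\omega)$ be the
number of points of $Z(p)$ that come after the mark of $\omega$. This function is
$k$-measurable. If $g\in M_{k-1}$ has index $i$ and $e^i_{k-1}(\omega)\neq0$, then $g^{-1}$
lowers the preference at the exposed vertex of index $i$. The mark of $g^{-1}\omega$ then
precedes that of $\omega$. Hence $s(p,g^{-1}\omega)>s(p,\omega)$ outside a set of measure at
most $1/b_{k-1}$, and $s$ is a rank of level $k$ bounded by $N+1$.

Applying Lemma~\ref{lem:log} $k-1$ times, we obtain a rank of level $1$ bounded by the
$(k-1)$-fold iterated logarithm of $N+1$. Since it does not vanish identically,
$N+1\geq\tow(k-1)$. As $N$ is at most exponential in $S$, this gives $S\geq\tow(k-3)$ for
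large $k$. Replacing $k$ with $k+3$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\cU$ be a $(\lambda,D(\lambda))$-cover and let $n=\lfloor\lambda/6\rfloor\geq2$. The
averaging argument in \cite{ozawa} produces a map $\zeta$ satisfying (1)--(3) with radius
$D(\lambda)$ and
\[
\ve=2\bigl(1-m(\cU)^{-2/n}\bigr)\le\frac{4\log m(\cU)}{n}.
\]
Choose $k=k(\lambda)\to\infty$ such that $k=o(\log\log\lambda)$ and $D(\lambda)<\tow(k)$.
By Theorem~\ref{thm}, one has $\ve>2^{-5^k}=\lambda^{-o(1)}$ for large $\lambda$.
\end{proof}

\begin{remark}\label{rem}
The theorem applies in particular to Thompson's groups $T$ and $V$. It does not decide
property $A$ for any of the three groups. Both the number of moves in Lemma~\ref{lem:trees}
and the precision required in \eqref{inv} deteriorate as $k$ grows, so for a fixed $\ve$ we
obtain only a finite lower bound on $S_G(\ve)$. A version of the construction in which both
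were independent of $k$ would show that $F$ fails property $A$. By \cite{ozawa}, its
asymptotic dimension growth would then not be subexponential, even without any control.
\end{remark}

\end{document}
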